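\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\oV}{\mathscr V}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Degenerate systems]{On pointwise convergence of semigroups generated by degenerate divergence-form systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
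\subjclass[2020]{42B25, 47D06, 35K65, 35L45, 14P10}

\begin{abstract}
Let $\cB$ be an arbitrary homogeneous first-order system with constant coefficients, and let $L_A=\cB^*A\cB$, where $A$ is a bounded measurable accretive matrix function on an open set $\Omega\subseteq\R^d$. We determine when $\exp(-tL_A)f\to f$ almost everywhere for all $f\in L^2$. This happens if and only if every singular value of the symbol of $\cB$ is comparable to the distance from a finite union of linear subspaces. The condition is weaker than constant rank and does not involve $A$, $\Omega$ or the boundary conditions. On $\R^d$ it also characterizes the $L^2$-boundedness of the semigroup maximal operator. When it fails, as it does for a $2\times2$ system in the plane, there are solutions that diverge almost everywhere as $t\to0$. The same condition governs the maximal ergodic inequality for symmetric hyperbolic systems.
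\end{abstract}

\maketitle

\section{The principal result}\label{s:main}

Fix complex $m\times n$ matrices $B_1,\dots,B_d$ and put
$$
\cB=\sum_{k=1}^dB_k\partial_k,\qquad B(\xi)=\sum_{k=1}^d\xi_kB_k,\quad \xi\in\R^d.
$$
Let $\sigma_1(\xi)\geq\dots\geq\sigma_n(\xi)\geq0$ be the eigenvalues of $(B(\xi)^*B(\xi))^{1/2}$, and let
$$
Z_j=\{\xi:\sigma_j(\xi)=0\}=\{\xi:\operatorname{rank}B(\xi)<j\}.
$$
We call $\cB$ {\it tame} if, for some $c>0$ and every $j=1,\dots,n$,
\begin{align}
&Z_j\text{ is a finite union of linear subspaces of }\R^d;\label{eq:T1}\\
&\sigma_j(\xi)\geq c\dist(\xi,Z_j),\qquad\forall\xi\in\R^d.\label{eq:T2}
\end{align}
Recall that $\cB$ has {\it constant rank} if the rank of $B(\xi)$ is the same for all $\xi\neq0$. Then each $Z_j$ is $\{0\}$ or $\R^d$, and $\cB$ is tame. This covers the gradient, the symmetric gradient, the divergence and the curl. The operator $\cB u=(\partial_2u_1,\partial_1u_2)$ in the plane is tame but does not have constant rank.

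\medskip

Given a nonempty open set $\Omega\subseteq\R^d$, equip
$$
W(\Omega)=\{u\in L^2(\Omega;\C^n):\cB u\in L^2(\Omega;\C^m)\}
$$
with the graph norm. We encode the boundary conditions in an arbitrary closed subspace $\oV\subseteq W(\Omega)$ containing $C_c^\infty(\Omega;\C^n)$. If $\Omega=\R^d$, the only choice is $\oV=W(\R^d)$. Let $A:\Omega\to\C^{m\times m}$ be measurable and suppose that, for some $\lambda,\Lambda>0$ and almost every $x$,
\begin{equation}\label{eq:A}
|A(x)|\leq\Lambda,\qquad \Re\sk{A(x)\zeta}{\zeta}\geq\lambda|\zeta|^2,\quad\forall\zeta\in\C^m.
\end{equation}
The form
$$
\ga(u,v)=\int_\Omega\sk{A\cB u}{\cB v},\qquad u,v\in\oV,
$$
is densely defined, closed and sectorial. We write $L_A$ for the corresponding operator on $L^2(\Omega;\C^n)$ and $T^A_t=\exp(-tL_A)$. This is a bounded analytic semigroup \cite[Chapters VI and IX]{KatoBook}, and $T_t^Af\to f$ in norm as $t\to0$. The problem we consider is to decide for which $\cB$ the convergence also takes place almost everywhere. Our principal result gives the complete answer.

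\begin{theorem}\label{t:main}
\begin{enumerate}[{\rm(a)}]
\item Suppose that $\cB$ is tame. Then, for all $\Omega$, $\oV$ and $A$ as above and every $f\in L^2(\Omega;\C^n)$, we have $T^A_tf\to f$ almost everywhere as $t\to0$. If $\Omega=\R^d$, then moreover
\begin{equation}\label{eq:max}
\Big\|\sup_{t>0}|T^A_tf|\Big\|_2\leq C(\cB,\lambda,\Lambda)\|f\|_2.
\end{equation}
\item Suppose that $\cB$ is not tame. Then there exists $f\in L^2(\R^d;\C^n)$ such that, for all $\Omega$, $\oV$ and $A$ as above,
$$
\limsup_{t\to0}|T^A_t(f|_\Omega)(x)|=\infty\qquad\text{for almost every }x\in\Omega.
$$
\end{enumerate}
\end{theorem}

For example, let $\cB u=(\partial_1u_2,\Div u)$ in $\R^2$. Then $Z_2=\{\xi_1=0\}$ and $\sigma_2(\xi)$ is comparable to $\xi_1^2/|\xi|$, so \eqref{eq:T2} fails. Consequently the symmetric dissipative system
\begin{equation}\label{eq:example}
\partial_tu_1=\partial_1\Div u,\qquad \partial_tu_2=\partial_2\Div u+\partial_1^2u_2
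\end{equation}
has a solution with $L^2$ initial datum which is unbounded as $t\to0$ at almost every point of the plane. If the term $\partial_1^2u_2$ is deleted, all solutions with $L^2$ data converge almost everywhere.

Let us compare Theorem~\ref{t:main} with earlier work. The maximal theorems of Stein \cite[Chapter III]{Stein70} and Cowling \cite{Cowling} assume contractivity in $L^\infty$, which semigroups generated by systems seldom have. Contractivity in $L^2$ is no substitute: Burkholder \cite{Burkholder} constructed a self-adjoint contraction of $L^2$ for which pointwise convergence fails. For the gradient of scalar functions and complex $A$, Carbonaro and Dragi\v{c}evi\'c \cite{CD} proved the maximal inequality on every open set, and did so in $L^p$ whenever $A$ is $p$-elliptic. For the first-order systems attached to divergence-form equations, almost everywhere convergence of Whitney averages is known; see for instance \cite{ARR}. In these works the underlying first-order operator controls the full gradient modulo its kernel. That property holds for operators of constant rank \cite{SW} and, as Guerra and Rai\c{t}\u{a} \cite{GR} showed, for no others. We know of no earlier criterion for pointwise convergence beyond constant rank, nor of an earlier parabolic system with constant coefficients that behaves like \eqref{eq:example}.

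We work only in $L^2$ and only with $\cB$ of first order. The global estimate \eqref{eq:max} is not claimed for $\Omega\neq\R^d$.

\subsection{Ideas behind the proof of Theorem~\ref{t:main}}

The \framebox{first step} removes the coefficients. By the argument of \cite{CD}, two semigroups whose forms have comparable real parts differ by an operator with a bounded maximal function (Proposition~\ref{p:comparison}). Together with a commutator estimate, this reduces matters to $A=I$ and $\Omega=\R^d$, and then to the scalar multipliers $\exp(-t\sigma_j^2)$. It also allows us to replace $\sigma_j^2$ by any comparable function. In the tame case we replace it by a minimum of finitely many quadratic forms, and part (a) follows.

The \framebox{second step} identifies an obstruction. Suppose that every positive number is the approximate value of the symbol on arbitrarily large balls. Then the semigroup can be made to extinguish the terms of a Haar-type series in any prescribed order, and the maximal inequality fails (Lemma~\ref{l:plateau}). The symbol $\xi_1^4/|\xi|^2$, which comes from \eqref{eq:example}, is of this kind. The construction is the one Karagulyan \cite{Karagulyan} used for directional Hilbert transforms. It goes back to Nikishin and Ul'yanov \cite{NU}; see also \cite{LMP}.

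The \framebox{third step}, which is the main new point, shows that this obstruction accounts for all operators that are not tame (Proposition~\ref{p:rigidity}). Here we replace $\sigma_j^2$ by a quotient of polynomials and argue by induction on $j$. Restricting to planes shows that the numerator cannot vanish to a finite order greater than two along a line, at a point where the denominator is positive. This gives \eqref{eq:T1}. If \eqref{eq:T2} fails, it fails along an analytic curve. A nonisotropic blow-up along that curve produces either the large balls of the second step, or a new rational symbol whose zero set is not flat.

\section{Notation and auxiliary results}\label{s:prelim}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of the variables under consideration, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The Fourier multiplier with symbol $q$ is denoted by $q(D)$, where $D=-i\nabla$. All orbits $t\mapsto F_t\in L^2$ that we meet are continuously differentiable on $(0,\infty)$. We always use the version for which $t\mapsto F_t(x)$ is locally absolutely continuous for almost every $x$. Suprema over $t>0$ may then be taken over rational $t$.

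\subsection{Comparison of two semigroups}

The next result is an abstract version of the $L^2$ case of the estimate in \cite[Section 3]{CD}. The proof given there applies, and we recall it in Appendix~\ref{s:app}.

\begin{proposition}[\cite{CD}]\label{p:comparison}
Let $\ga_1,\ga_2$ be densely defined closed forms on $L^2(\R^d;\C^n)$ with the same domain. Assume that $|\Im\ga_i(u,u)|\lesssim\Re\ga_i(u,u)$ for $i=1,2$, and that $\Re\ga_1(u,u)\asymp\Re\ga_2(u,u)$. Then the associated semigroups satisfy
$$
\Big\|\sup_{t>0}|T^1_tf-T^2_tf|\Big\|_2\leq C\|f\|_2,
$$
where $C$ depends only on the constants in the assumptions.
\end{proposition}

\subsection{Admissible symbols}

For a measurable $q:\R^k\to[0,\infty)$, let $\gm(q)\in[0,\infty]$ be the best constant in the weak-type inequality
$$
s\,\Big|\Big\{\sup_{t>0}|e^{-tq(D)}f|>s\Big\}\Big|^{1/2}\leq\gm(q)\|f\|_2,\qquad s>0,\quad f\in L^2(\R^k).
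$$
We say that $q$ is {\it admissible} if $\gm(q)<\infty$.

\begin{lemma}\label{l:perm}
\begin{enumerate}[{\rm(i)}]
\item If $c>0$ and $S\in GL(k,\R)$, then $\gm(c\,q\circ S)=\gm(q)$. In particular, admissibility makes sense on any finite-dimensional real vector space.
\item If $q_\nu\to q$ almost everywhere, then $\gm(q)\leq\sup_\nu\gm(q_\nu)$.
\item If $q$ is admissible and $q'\asymp q$ almost everywhere, then $q'$ is admissible.
\item Let $E\neq\{0\}$ be a linear subspace. If $q$ is admissible and continuous at almost every point of $E$ (for the Lebesgue measure of $E$), then $q|_E$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is a change of variables, and (iii) is Proposition~\ref{p:comparison} for the forms $\int q|\hat u|^2$ and $\int q'|\hat u|^2$. For (ii), note that the maximum of $|e^{-tq_\nu(D)}f|$ over a finite set of times converges in $L^2$ to the corresponding maximum for $q$. Then let the finite set increase to the positive rationals.

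In (iv) we may take $E=\R^l\times\{0\}$. As $\varepsilon\to0$, we have $q(\eta,\varepsilon\zeta)\to q(\eta,0)$ for almost every $(\eta,\zeta)\in\R^l\times\R^{k-l}$. By (i) and (ii), the symbol $(\eta,\zeta)\mapsto q(\eta,0)$ is admissible on $\R^k$. Test this on the functions $g\otimes\one_{[0,1]^{k-l}}$, $g\in L^2(\R^l)$.
\end{proof}

\subsection{Symbols with plateaus}

We say that $q$ has {\it plateaus} if there is $\kappa\geq1$ such that, for all $v,R>0$, the inequalities $v/\kappa\leq q\leq\kappa v$ hold on some ball of radius $R$. The following proof adapts the tree construction of \cite{Karagulyan}.

\begin{lemma}\label{l:plateau}
A symbol with plateaus is not admissible.
\end{lemma}

\begin{proof}
Fix an integer $N\geq1$ and $\varepsilon>0$. For a word $w\in\{-1,1\}^l$, $0\leq l\leq N$, put $p(w)=\sum_{i\leq l}w_i2^{-i}$. Call the words of length less than $N$ {\it nodes} and those of length $N$ {\it leaves}. For a node $w$ and a leaf $z$ we have $|p(z)-p(w)|\geq2^{-N}$. If $z$ extends $w$ and $w$ has length $l$, then the sign of $p(z)-p(w)$ is $z_{l+1}$. Let $\theta_{w,z}=1$ if $p(w)<p(z)$, and $\theta_{w,z}=0$ otherwise. Set $v_w=K^{p(w)}$ and $t_z=K^{-p(z)}$. For $K$ large enough, all nodes $w$ and leaves $z$ satisfy
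\begin{equation}\label{eq:cut}
|e^{-t_zs}-\theta_{w,z}|\leq\varepsilon,\qquad\forall s\in[v_w/\kappa,\kappa v_w].
\end{equation}

We define sets $E_w$ and functions $h_w$ by going through the nodes in order of increasing length, starting from $E_\emptyset=[0,1]^k$. Given $E_w$, choose a ball with centre $\zeta_w$ and radius $R_w$ on which $v_w/\kappa\leq q\leq\kappa v_w$, and put
$$
h_w(x)=e^{i\zeta_w\cdot x}\one_{E_w}(x),\qquad E_{(w,1)}=\{\Re h_w>0\},\qquad E_{(w,-1)}=E_w\setminus E_{(w,1)}.
$$
Both $R_w$ and $|\zeta_w|$ can be taken as large as we wish, since every ball of radius $2R$ contains a ball of radius $R$ whose centre has norm at least $R$. We take them so large that
\begin{align}
\|e^{-t_zq(D)}h_w-\theta_{w,z}h_w\|_2&\leq2\varepsilon&&\text{for every leaf }z,\label{eq:h1}\\
|\sk{h_w}{h_{w'}}|&\leq4^{-N}&&\text{for every earlier node }w',\label{eq:h2}\\
\textstyle\int(\Re h_w)_+&\geq|E_w|/5.\label{eq:h3}
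\end{align}
Here \eqref{eq:h1} comes from \eqref{eq:cut} and Plancherel's theorem. The other two come from the Riemann--Lebesgue lemma, combined for \eqref{eq:h3} with $(\cos y)_+\geq(\cos y+\cos^2y)/2$.

Let $f=\sum_wh_w$ and $G=\sum_w(\Re h_w)_+$, the sums being over all nodes. The sets $E_w$ with $w$ of a fixed length partition the unit cube. Hence $\|f\|_2^2\leq N+1$, $0\leq G\leq N$ and $\int G\geq N/5$. It follows that $|\{G>N/10\}|\geq1/10$.

Let $x\in E_z$ for a leaf $z$. Then $h_w(x)\neq0$ only when $z$ extends $w$, and in this case $\theta_{w,z}=1$ exactly when $\Re h_w(x)>0$. Thus $\Re\sum_w\theta_{w,z}h_w(x)=G(x)$. By \eqref{eq:h1},
$$
\max_z|e^{-t_zq(D)}f|\geq G-H,\qquad\text{where }\|H\|_2\leq2\cdot4^N\varepsilon.
$$
If $\varepsilon$ is small enough, the maximum therefore exceeds $N/20$ on a set of measure at least $1/20$. So $\gm(q)^2\geq N^2/(8000(N+1))$ for every $N$.
\end{proof}

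\section{Systems with constant coefficients}\label{s:const}

In this section $M(\xi)$ is an $n\times n$ matrix of homogeneous quadratic polynomials which is Hermitian and nonnegative for every $\xi\in\R^d$. It need not be of the form $B(\xi)^*B(\xi)$. Let $\sigma_1\geq\dots\geq\sigma_n$ be the eigenvalues of $M^{1/2}$ and $Z_j=\{\sigma_j=0\}$. We call $M$ tame if \eqref{eq:T1} and \eqref{eq:T2} hold for all $j$.

\begin{theorem}\label{t:const}
If $M$ is tame, then $f\mapsto\sup_{t>0}|e^{-tM(D)}f|$ is bounded on $L^2$, and $e^{-tM(D)}f\to f$ almost everywhere as $t\to0$ for every $f\in L^2(\R^d;\C^n)$. Otherwise there is $f\in L^2(\R^d;\C^n)$ with $\limsup_{t\to0}|e^{-tM(D)}f|=\infty$ almost everywhere.
\end{theorem}

We shall use two elementary facts. For each unit vector $v$, the function $\xi\mapsto\sk{M(\xi)v}{v}^{1/2}$ is a seminorm bounded by $C|\xi|$. By the min-max principle,
\begin{equation}\label{eq:lip}
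|\sigma_j(\xi)-\sigma_j(\xi')|\lesssim|\xi-\xi'|.
\end{equation}
Next, let $P_j$ be the $j$-th elementary symmetric function of $\sigma_1^2,\dots,\sigma_n^2$. Up to sign it is a coefficient of the characteristic polynomial of $M$, so it is a nonnegative homogeneous polynomial of degree $2j$. With the conventions $P_0=1$ and $Z_0=\emptyset$, we have $Z_j=\{P_j=0\}$ and
\begin{equation}\label{eq:ratio}
P_j\asymp\sigma_1^2\cdots\sigma_j^2\quad\text{on }\R^d,\qquad\sigma_j^2\asymp\frac{P_j}{P_{j-1}}\quad\text{on }\R^d\setminus Z_{j-1}.
\end{equation}

\subsection{Zeros of admissible rational symbols}

A quotient of polynomials is given the value $0$ where its denominator vanishes.

\begin{lemma}\label{l:flat}
Let $P,Q$ be nonnegative homogeneous polynomials on $\R^k$ with $\deg P=\deg Q+2$, and assume that $P/Q$ is admissible. Let $\omega\neq0$ satisfy $P(\omega)=0<Q(\omega)$. Then there is a linear subspace $V\ni\omega$, contained in $\{P=0\}$, which coincides with $\{P=0\}$ in a neighbourhood of $\omega$.
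\end{lemma}

\begin{proof}
Since $P\geq0$, its gradient vanishes at $\omega$ and its Hessian there is nonnegative. Let $V$ be the kernel of this Hessian. As $P$ vanishes on $\R\omega$, we have $\omega\in V$.

Let $e\in V$ and suppose that $u\mapsto P(\omega+ue)$ is not identically zero. Then $e$ and $\omega$ span a plane $E$, and $P(\omega+ue)\asymp u^l$ for some $l\geq3$ and all small $u>0$. By homogeneity, $q=P/Q$ satisfies
$$
q(xe+y\omega)\asymp x^ly^{2-l}
$$
whenever $x,y>0$ and $x/y$ is small. Given $v>0$, put $X=v^{1/l}Y^{1-2/l}$ and let $Y\to\infty$. Then $X\to\infty$ and $X/Y\to0$. For large $Y$ we have $q\asymp v$ on the rectangle $X\leq x\leq2X$, $Y\leq y\leq2Y$, with constants independent of $v$ and $Y$. So $q|_E$ has plateaus, contrary to Lemmas~\ref{l:perm}(iv) and~\ref{l:plateau}.

Therefore $P$ vanishes on $\omega+V=V$, and so does $\nabla P$, because $P\geq0$. Near $\omega$ the Hessian is uniformly positive definite on $V^\perp$. Taylor's formula gives $P(\eta+\zeta)\gtrsim|\zeta|^2$ for $\eta\in V$ close to $\omega$ and small $\zeta\in V^\perp$.
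\end{proof}

\subsection{Admissibility forces tameness}

\begin{proposition}\label{p:rigidity}
If $\sigma_1^2,\dots,\sigma_n^2$ are admissible, then $M$ is tame.
\end{proposition}

We need two facts on semialgebraic sets $S\subseteq\R^N$. First, $S$ has finitely many connected components \cite[Theorem 2.4.5]{BCR}. Second, for every $x$ in the closure of $S$ there is a real analytic curve $\gamma:(-1,1)\to\R^N$ with $\gamma(0)=x$ and $\gamma((0,1))\subseteq S$. This is the curve selection lemma \cite[Proposition 8.1.13]{BCR}.

\begin{proof}
Fix $j$ and assume that \eqref{eq:T1} and \eqref{eq:T2} hold for all smaller indices. We may suppose that $Z_j\neq\R^d$. Then $Z_{j-1}\subseteq Z_j$ is a null set, and $P_j/P_{j-1}$ is admissible by \eqref{eq:ratio} and Lemma~\ref{l:perm}(iii).

\smallskip
\noindent{\it Step 1: proof of \eqref{eq:T1}.} Let $S=Z_j\setminus(Z_{j-1}\cup\{0\})$. For each $\omega\in S$, Lemma~\ref{l:flat} provides a subspace $V_\omega\subseteq Z_j$ which coincides with $Z_j$ near $\omega$. Two subspaces that coincide near a common point are equal, so $\omega\mapsto V_\omega$ is locally constant on $S$. Since $S$ is semialgebraic, only finitely many subspaces occur. Now \eqref{eq:T1} follows from $Z_j=Z_{j-1}\cup\{0\}\cup\bigcup_{\omega\in S}V_\omega$.

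\smallskip
\noindent{\it Step 2: a curve along which \eqref{eq:T2} fails.} Suppose that \eqref{eq:T2} is false. By homogeneity and compactness, the closure of the semialgebraic set
$$
\{(\xi,\varepsilon):|\xi|=1,\ \xi\notin Z_j,\ \sigma_j(\xi)=\varepsilon\dist(\xi,Z_j)\}
$$
contains a point with $\varepsilon=0$. Curve selection gives a real analytic curve $\gamma$ in $\R^d$ such that $\gamma(r)\notin Z_j$ for $r>0$ and
\begin{equation}\label{eq:curve}
\sigma_j(\gamma(r))=o\big(\dist(\gamma(r),Z_j)\big),\qquad r\downarrow0.
\end{equation}
Expand $\gamma(r)=\sum_{a\geq0}c_ar^a$. Let $a_1<\dots<a_l$ be the indices $a$ for which $c_a$ is not in the span of the preceding coefficients, and put $e_i=c_{a_i}$. The vectors $e_i$ are linearly independent, and for small $r$
$$
\gamma(r)=\sum_{i=1}^lr^{a_i}u_i(r)e_i,\qquad u_i\text{ analytic},\quad u_i(0)=1.
$$
The span of $e_1,\dots,e_l$ is not contained in $Z_j$. Let $k\geq1$ be the least index for which $E=\operatorname{span}(e_1,\dots,e_k)$ is not contained in $Z_j$. By minimality, $\dist(\gamma(r),Z_j)=O(r^{a_k})$. For $r>0$ define the isomorphism
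$$
\delta_r:\R^k\to E,\qquad\delta_r\eta=\sum_{i=1}^kr^{a_i}\eta_ie_i.
$$
Write $u(r)=(u_1(r),\dots,u_k(r))$, which tends to $\eta^0=(1,\dots,1)$. Since $\gamma(r)-\delta_ru(r)=o(r^{a_k})$, we obtain from \eqref{eq:lip} and \eqref{eq:curve} that
\begin{equation}\label{eq:small}
\sigma_j(\delta_ru(r))=o(r^{a_k}).
\end{equation}

\smallskip
\noindent{\it Step 3: the blow-up.} Neither $P_j$ nor $P_{j-1}$ vanishes identically on $E$. Collecting the lowest powers of $r$, we may write, locally uniformly in $\eta$,
$$
P_j(\delta_r\eta)=r^b\big(P(\eta)+O(r)\big),\qquad P_{j-1}(\delta_r\eta)=r^{b'}\big(Q(\eta)+O(r)\big).
$$
Here $P$ and $Q$ are nonzero, nonnegative homogeneous polynomials on $\R^k$ of degrees $2j$ and $2j-2$. Replacing $r$ by $r\rho$ shows that
\begin{equation}\label{eq:quasi}
P(\rho^{a_1}\eta_1,\dots,\rho^{a_k}\eta_k)=\rho^bP(\eta),\qquad\forall\rho>0.
\end{equation}

We claim that $Q(\eta^0)>0$. Let $V$ be one of the finitely many subspaces that make up $Z_1,\dots,Z_{j-1}$. It lies in $Z_j$, so there is a least $i\leq k$ with $e_i\notin V$. Then
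$$
r^{-a_i}\dist(\delta_r\eta,V)\longrightarrow|\eta_i|\dist(e_i,V),\qquad r\downarrow0,
$$
uniformly for $\eta$ in the cube $K=[1/2,2]^k$. By the induction hypothesis, \eqref{eq:lip} and \eqref{eq:ratio}, we have $P_{j-1}\asymp\prod_{h<j}\dist(\cdot,Z_h)^2$. Hence there is $b''$ such that $P_{j-1}(\delta_r\eta)\asymp r^{b''}$ for all $\eta\in K$ and small $r$. As $Q$ does not vanish identically on $K$, this forces $b''=b'$ and $Q>0$ on $K$. The claim is proved.

\smallskip
\noindent{\it Step 4: the contradiction.} By Lemma~\ref{l:perm}(iv), $\sigma_j^2|_E$ is admissible.

Assume first that $P(\eta^0)>0$, and put $\beta=(b-b')/2$. By \eqref{eq:ratio} there is a ball $U$ centred at $\eta^0$ such that $\sigma_j(\delta_r\eta)\asymp r^\beta$ for $\eta\in U$ and small $r$. In view of \eqref{eq:small}, $\beta>a_k$. For any $v>0$, homogeneity gives $\sigma_j^2\asymp v$ on the set $v^{1/2}r^{-\beta}\delta_rU$, with constants independent of $v$ and $r$. This set contains a ball of $E$ with radius comparable to $v^{1/2}r^{a_k-\beta}$, which tends to infinity as $r\downarrow0$. Thus $\sigma_j^2|_E$ has plateaus, contrary to Lemma~\ref{l:plateau}.

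Assume now that $P(\eta^0)=0$. Since $Z_{j-1}\cap E$ is a null set in $E$, the symbol $q=(P_j/P_{j-1})|_E$ is admissible by Lemma~\ref{l:perm}(iii). Moreover $r^{b'-b}q\circ\delta_r\to P/Q$ almost everywhere, so $P/Q$ is admissible by Lemma~\ref{l:perm}(i) and (ii). Lemma~\ref{l:flat} yields a subspace $V\subseteq\{P=0\}$ which contains all zeros of $P$ near $\eta^0$. By \eqref{eq:quasi}, it contains $(\rho^{a_1},\dots,\rho^{a_k})$ for all $\rho$ close to $1$. The exponents $a_i$ are distinct, so these points span $\R^k$. Then $P$ vanishes identically, which is false. This proves \eqref{eq:T2}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:const}}

Write $S_t=e^{-tM(D)}$. Let $\Pi_j(\xi)$ be the orthogonal projection onto the eigenspace of $M(\xi)$ for the eigenvalue $\sigma_j(\xi)^2$, divided by the dimension of that eigenspace. It is a bounded Borel function of $\xi$, and
\begin{equation}\label{eq:diag}
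e^{-tM}=\sum_{j=1}^ne^{-t\sigma_j^2}\Pi_j,\qquad e^{-t\sigma_j^2}=\operatorname{tr}\big(e^{-tM}\Pi_j\big).
\end{equation}

\subsubsection{The tame case}
Fix $j$, write $Z_j=V_1\cup\dots\cup V_l$ with $V_i$ linear, and put $q_i=\dist(\cdot,V_i)^2$ and $q=\min_iq_i$. Partition $\R^d$ into measurable sets $Y_i$ with $q=q_i$ on $Y_i$. Then
$$
e^{-tq(D)}g=\sum_{i=1}^le^{-tq_i(D)}\one_{Y_i}(D)g.
$$
Now $e^{-tq_i(D)}$ is the heat semigroup in the variables of $V_i^\perp$, or the identity if $V_i=\R^d$. So its maximal operator is bounded on $L^2$, and the same is true for $e^{-tq(D)}$. By \eqref{eq:T2} and \eqref{eq:lip} we have $\sigma_j^2\asymp q$. Proposition~\ref{p:comparison} therefore gives the bound for $e^{-t\sigma_j(D)^2}$, and the first identity in \eqref{eq:diag} gives it for $S_t$. If $\hat f\in C_c^\infty$, then $S_tf\to f$ uniformly. Convergence almost everywhere for all $f\in L^2$ follows by density.

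\subsubsection{The remaining case}
If $M$ is not tame, some $\sigma_j^2$ is not admissible, by Proposition~\ref{p:rigidity}. By the second identity in \eqref{eq:diag}, the maximal operator of $(S_t)_{t>0}$ is then not of weak type $(2,2)$. We deduce divergence by a variant of Stein's argument in \cite{Stein61}.

Let $\nu\geq1$ be an integer and $U_\nu=\{|x|<\nu\}$. The failure of the weak-type inequality and an approximation provide a function $F$ with $\hat F\in C_c^\infty$, a finite set $J\subset(0,\infty)$ and a compact set $E$ of positive measure such that
$$
\max_{t\in J}|S_tF|>\nu\quad\text{on }E,\qquad\|F\|_2^2\leq2^{-\nu}|E|/|U_\nu|.
$$
These properties persist when $(F,J,E)$ is replaced by
$$
\big(F((\cdot-x_0)/\rho),\ \rho^2J,\ x_0+\rho E\big).
$$
Up to a null set, $U_\nu$ is a countable disjoint union of sets $x_0+\rho E$ with $\rho^2\max J<1/\nu$. Indeed, by using small cubes, one can fill a fixed proportion of any bounded open set with finitely many such sets. What remains is open, and one repeats the procedure.

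Doing this for every $\nu$ yields a countable family $(F_i,J_i,E_i)$ with $\sum_i\|F_i\|_2^2\leq1$. Let $\varepsilon_i$ be independent random signs. The series $f=\sum_i\varepsilon_iF_i$ converges almost surely in $L^2$. For almost every $x$ the following two statements hold. First, for every $t\in\bigcup_iJ_i$ we have $\sum_i|S_tF_i(x)|^2<\infty$ and, almost surely,
$$
S_tf(x)=\sum_i\varepsilon_iS_tF_i(x).
$$
Second, for every $\nu>|x|$ there are an index $i_\nu$ and a time $t_\nu\in J_{i_\nu}$ with $t_\nu<1/\nu$ and $|S_{t_\nu}F_{i_\nu}(x)|>\nu$.

Fix such an $x$. Changing the sign $\varepsilon_{i_\nu}$ shows that $|S_{t_\nu}f(x)|>\nu$ with probability at least $1/2$. Hence the event $\{\sup_\nu|S_{t_\nu}f(x)|=\infty\}$ has probability at least $1/2$. It is a tail event, because $\sup_t|S_tF_i(x)|\lesssim\|\hat F_i\|_1<\infty$ for each $i$. So it has probability one. By Fubini's theorem, almost every choice of signs gives a function with $\limsup_{t\to0}|S_tf|=\infty$ almost everywhere.\qed

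\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

From now on $M=B^*B$ and $S_t=e^{-tM(D)}$. This is the semigroup $T^I_t$ on $\R^d$. By \eqref{eq:A} and Proposition~\ref{p:comparison}, when $\Omega=\R^d$ we have
\begin{equation}\label{eq:diff}
\Big\|\sup_{t>0}|T^A_tf-S_tf|\Big\|_2\leq C(\lambda,\Lambda)\|f\|_2.
\end{equation}
Thus \eqref{eq:max} follows from Theorem~\ref{t:const}. All the other assertions of Theorem~\ref{t:main} follow from Theorem~\ref{t:const} and the next proposition, which holds whether or not $\cB$ is tame.

\begin{proposition}\label{p:equi}
Let $\Omega$, $\oV$ and $A$ be as in Section~\ref{s:main}, and let $f\in L^2(\R^d;\C^n)$. Then $T^A_t(f|_\Omega)-S_tf\to0$ almost everywhere in $\Omega$ as $t\to0$.
\end{proposition}

\begin{proof}
Analyticity and \eqref{eq:A} give
\begin{equation}\label{eq:smooth}
\|\cB T^A_s\|_{2\to2}+\|\cB(T^A_s)^*\|_{2\to2}\lesssim s^{-1/2},\qquad s>0.
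\end{equation}

Suppose first that $\Omega=\R^d$. If $f\in W(\R^d)$, then $\sk{L_AT^A_sf}{g}=\ga(f,(T_s^A)^*g)$ for all $g\in L^2$, and therefore $\|\partial_sT^A_sf\|_2\lesssim s^{-1/2}\|\cB f\|_2$. It follows that $\int_0^1|\partial_sT^A_sf|\,ds$ is finite almost everywhere, so $T^A_tf\to f$ almost everywhere. The same holds for $S_tf$. Since $W(\R^d)$ is dense in $L^2$, the proposition follows in this case from \eqref{eq:diff}.

For general $\Omega$, extend $A$ by the identity matrix outside $\Omega$. Denote by $\tilde\ga$ and $\tilde T_t$ the resulting form and semigroup on $\R^d$. Fix a real $\chi\in C_c^\infty(\Omega)$ and put
$$
K_t=\chi T^A_t-\tilde T_t\chi:\ L^2(\Omega;\C^n)\to L^2(\R^d;\C^n).
$$
We have $\cB(\chi u)=\chi\cB u+B(\nabla\chi)u$. Hence multiplication by $\chi$ maps $\oV$ into $W(\R^d)$. By mollification, it also maps $W(\R^d)$ into $\oV$. For $h\in L^2(\Omega;\C^n)$ and $g\in L^2(\R^d;\C^n)$, put $u=T^A_sh$ and $v=\tilde T_{t-s}^*g$, where $0<s<t$. Then
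$$
\frac{d}{ds}\sk{\chi u}{v}=\tilde\ga(\chi u,v)-\ga(u,\chi v)=\int_\Omega\sk{AB(\nabla\chi)u}{\cB v}-\sk{A\cB u}{B(\nabla\chi)v}.
$$
By \eqref{eq:smooth}, the modulus of this expression is at most a constant times $(s^{-1/2}+(t-s)^{-1/2})\|h\|_2\|g\|_2$. Integration in $s$ yields $\|K_t\|_{2\to2}\lesssim t^{1/2}$. Also $\|\partial_tK_t\|_{2\to2}\lesssim t^{-1}$, by analyticity. So for $0<r\leq1$,
$$
\Big\|\sup_{r\leq t\leq2r}|K_th|\Big\|_2^2\leq\|K_rh\|_2^2+2\int_r^{2r}\|K_th\|_2\|\partial_tK_th\|_2\,dt\lesssim r^{1/2}\|h\|_2^2.
$$
Summing over $r=1,\frac12,\frac14,\dots$ shows that $K_th\to0$ almost everywhere.

In particular, $\chi T^A_t(f|_\Omega)-\tilde T_t(\chi f)\to0$ almost everywhere. The same argument with $\R^d$ in place of $\Omega$ gives $\chi\tilde T_tf-\tilde T_t(\chi f)\to0$ almost everywhere. We already know that $\tilde T_tf-S_tf\to0$ almost everywhere. The assertion thus holds on $\{\chi\neq0\}$, and countably many such sets cover $\Omega$.
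\end{proof}

\section{Ergodic averages for symmetric hyperbolic systems}\label{s:hyp}

Suppose now that $m=n$ and that the matrices $B_k$ are Hermitian. The solution of $\partial_tu+\cB u=0$ with $u(0)=f\in L^2(\R^d;\C^n)$ is $u(t)=e^{-itB(D)}f$. Consider its time averages
$$
\mathscr E_tf=\frac1t\int_0^te^{-isB(D)}f\,ds.
$$
For $n=1$ these are averages of $f$ over line segments, and their convergence is Lebesgue's differentiation theorem.

\begin{theorem}\label{t:hyp}
If $\cB$ is tame, then $f\mapsto\sup_{t>0}|\mathscr E_tf|$ is bounded on $L^2$, and $\mathscr E_tf\to f$ almost everywhere as $t\to0$ for every $f\in L^2$. Otherwise there is $f\in L^2$ with $\limsup_{t\to0}|\mathscr E_tf|=\infty$ almost everywhere.
\end{theorem}

\begin{proof}
Clearly $\mathscr E_tf\to f$ uniformly when $\hat f\in C_c^\infty$. By Theorem~\ref{t:const}, it is therefore enough to bound the maximal operator of $\mathscr E_t-S_{t^2}$ on $L^2$. We have
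$$
\mathscr E_t-S_{t^2}=\varphi(tB(D)),\qquad\varphi(y)=\frac{1-e^{-iy}}{iy}-e^{-y^2},
$$
with $|\varphi(y)|\lesssim\min(|y|,|y|^{-1})$ and $|y\varphi'(y)|\lesssim1$. A smooth dyadic partition of unity gives $\varphi=\sum_{\nu\in\mathbb Z}\varphi_\nu$, where $\varphi_\nu$ is supported in $\{2^{\nu-1}\leq|y|\leq2^{\nu+1}\}$, $|\varphi_\nu|\lesssim2^{-|\nu|}$ and $|y\varphi_\nu'(y)|\lesssim1$. Put $g_\nu(t)=\varphi_\nu(tB(D))f$. The fundamental theorem of calculus, the Cauchy--Schwarz inequality and the spectral theorem yield
$$
\Big\|\sup_{t>0}|g_\nu(t)|\Big\|_2^2\leq2\Big(\int_0^\infty\|g_\nu(t)\|_2^2\frac{dt}t\Big)^{1/2}\Big(\int_0^\infty\|tg'_\nu(t)\|_2^2\frac{dt}t\Big)^{1/2}\lesssim2^{-|\nu|}\|f\|_2^2.
$$
Take square roots and sum over $\nu$.
\end{proof}

As an application, consider sound waves in a uniform flow with velocity $U\in\R^d$, $d\geq2$, the speed of sound being $1$:
\begin{equation}\label{eq:euler}
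\partial_tp+U\cdot\nabla p+\Div w=0,\qquad\partial_tw+(U\cdot\nabla)w+\nabla p=0.
\end{equation}

\begin{corollary}
The time averages of all solutions of \eqref{eq:euler} with $L^2$ data converge almost everywhere as $t\to0$ if and only if either $|U|<1$, or $d=2$ and $|U|>1$.
\end{corollary}

\begin{proof}
Here $n=d+1$. The eigenvalues of $B(\xi)$ are $U\cdot\xi\pm|\xi|$ and $U\cdot\xi$, the last with multiplicity $d-1$. At least two of these three numbers have modulus at least $|\xi|/2$, so $\sigma_1\asymp\sigma_2\asymp|\xi|$.

If $|U|<1$, then $\sigma_j\asymp|U\cdot\xi|$ for $j\geq3$, and $\cB$ is tame. If $d=2$ and $|U|>1$, then $\det B(\xi)$ is a product of three pairwise independent real linear forms. So $\sigma_3\asymp|\det B(\xi)|/|\xi|^2$ is comparable to the distance from three lines, and $\cB$ is again tame.

If $|U|=1$, then $\sigma_n(\xi)=|\xi|-U\cdot\xi\asymp\dist(\xi,Z_n)^2$ near $\xi=U$, so \eqref{eq:T2} fails. If $|U|>1$ and $d\geq3$, then $Z_n$ is the union of a hyperplane and a round cone, so \eqref{eq:T1} fails.
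\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:comparison}}\label{s:app}

The argument below is due to Carbonaro and Dragi\v{c}evi\'c \cite{CD}. We include it because we need it for forms other than those in their statement.

Let $L_i$ be the operator associated with $\ga_i$. By sectoriality, the space $N=\{u:\Re\ga_1(u,u)=0\}$ is the kernel of each of $L_1,L_2,L_1^*,L_2^*$. Both semigroups are the identity on $N$ and leave $N^\perp$ invariant. We may thus work on $N^\perp$, where the four operators are injective. Put $\alpha=1/4$. We use two known facts, in which the constants depend only on those in the assumptions.
\begin{enumerate}[(1)]
\item The operators $L_1^\alpha$ and $L_2^\alpha$ have the same domain, and $\|L_1^\alpha u\|_2\asymp\|L_2^\alpha u\|_2$. The same holds for the adjoints. This is Kato's theorem \cite{Kato61}; for the present formulation see \cite[Appendix A]{CD}.
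\item There is $\vartheta<\pi/2$ such that $\|L_1^{iy}\|+\|L_2^{iy}\|\lesssim e^{\vartheta|y|}$ for all $y\in\R$. This follows from \cite{CrDe}.
\end{enumerate}
By (1), there are bounded operators $X,Y$ on $N^\perp$ with $L_2^\alpha=XL_1^\alpha$ and $L_1^\alpha=L_2^\alpha Y$. Let $\psi_\beta(z)=z^\beta e^{-z}$. Integrating the derivative of $s\mapsto T^2_sT^1_{t-s}f$ and inserting these factorizations, we get
\begin{align*}
T^1_tf-T^2_tf&=\int_0^t\psi_{1-\alpha}(sL_2)\,X\,\psi_\alpha((t-s)L_1)f\,\frac{ds}{s^{1-\alpha}(t-s)^\alpha}\\
&\quad-\int_0^t\psi_\alpha(sL_2)\,Y\,\psi_{1-\alpha}((t-s)L_1)f\,\frac{ds}{s^\alpha(t-s)^{1-\alpha}}.
\end{align*}
Both weights have integral $\pi/\sin(\pi\alpha)$ over $(0,t)$. As in \cite{Cowling}, Mellin inversion gives, for $L=L_1,L_2$ and $\beta>0$,
$$
\psi_\beta(sL)=\frac1{2\pi}\int_\R\Gamma(\beta-iy)\,s^{iy}L^{iy}\,dy.
$$
So, for every $t$, the modulus of the first integral is almost everywhere at most a constant times
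$$
\int_\R\int_\R|\Gamma(1-\alpha-iy)|\,|\Gamma(\alpha-iy')|\,\big|L_2^{iy}XL_1^{iy'}f\big|\,dy\,dy'.
$$
This function does not depend on $t$. Its $L^2$ norm is at most $C\|f\|_2$, by (2) and the estimate $|\Gamma(\beta-iy)|\lesssim(1+|y|)^{\beta-1/2}e^{-\pi|y|/2}$. The second integral is handled in the same way, with $Y$ in place of $X$ and with $\alpha$ and $1-\alpha$ interchanged.\qed

\end{document}
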